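# Motion Planning Among Movable Obstacles on Graphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of bringing one robot to a target vertex of a graph with as few moves as possible, when arbitrarily many movable obstacles stand in its way. Papadimitriou, Raghavan, Sudan and Tamaki (FOCS 1994) showed that it is NP-hard on planar graphs and solvable in polynomial time on trees. Whether tractability extends to bounded treewidth has remained open: the recent parameterized algorithms need either few obstacles or bounded treedepth.

We solve the problem in time $n^{O(w^2)}$ on graphs of treewidth $w$. This determines its complexity on every minor-closed class. The algorithm rests on two facts that hold in all graphs: (1) some optimal solution brings the robot to each vertex only a constant number of times, and (2) the optimum does not change if several vacancies may share a vertex.

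The exponent has to grow with $w$, as we also prove that the problem is W[1]-hard parameterized by pathwidth.

## 1 Introduction

A robot crossing a warehouse, like a car leaving a packed parking lot, is hindered mostly by objects that can be moved aside and have no destination of their own. Most of the effort then goes into making room, and the shortest route need not be the cheapest one.

The standard model of this task is Graph Motion Planning with One Robot (GMP1R), introduced by Papadimitriou, Raghavan, Sudan and Tamaki [12]. One vertex of an $n$-vertex graph holds the robot, and some other vertices hold obstacles. A move takes the robot or an obstacle to an adjacent vacant vertex. The robot has to reach a given target in the fewest moves. They proved that GMP1R is NP-hard on planar graphs and gave an $O(n^6)$-time algorithm for trees, which Auletta and Persiano [1] improved to $O(n^5)$.

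Exact algorithms beyond trees appeared only recently, in work that also permits several robots with destinations. Deligkas, Eiben, Ganian, Kanj and Ramanujan [5] proved fixed-parameter tractability in the total number of robots *and obstacles*. For one robot this holds on all graphs, and for several robots it holds if treewidth is added to the parameter. The same authors and Leko [4] then allowed arbitrarily many obstacles, and obtained fixed-parameter tractability in the number of robots plus the *treedepth*.

Treewidth is the natural common generalization of trees and bounded treedepth, but its role has remained unresolved. To our knowledge, no polynomial-time algorithm for GMP1R was known even on outerplanar graphs or on subgrids of fixed height.

**Contribution.** We settle the complexity of GMP1R with respect to treewidth. Our main result is the following algorithm.

**Theorem 1.** *GMP1R can be solved in time $n^{O(w^2)}$ on graphs of treewidth $w$, for any number of obstacles.*

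A minor-closed class either has bounded treewidth or contains all planar graphs [13]. Together with the hardness result of [12], this gives a dichotomy.

**Corollary 2.** *On a minor-closed class of graphs, GMP1R is solvable in polynomial time if the class has bounded treewidth, and is NP-hard otherwise.*

The proof adapts the central idea of [5]. Around a suitable branching vertex, in a so-called *haven*, $k$ objects can be reordered at a cost depending only on $k$. It follows that an optimal solution visits each vertex $O(k^5)$ times, and so a dynamic program can record all *checkpoints*, the moments at which something happens at a separator.

In that argument $k$ counts the obstacles. For us, $\Omega(n)$ obstacles may have to pass through a single vertex. We therefore apply the idea to the robot alone, using a haven whose overhead is independent of how many obstacles pass through it.

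**Theorem 3.** *Every solvable instance of GMP1R has an optimal solution in which the robot visits each vertex at most 133 times.*

Obstacles may still cross a separator back and forth many times between two checkpoints. The order of these crossings matters because each vertex has room for only one vacancy. Our second tool removes this constraint.

**Theorem 4.** *The optimum of GMP1R does not change if vacancies are allowed to share vertices.*

Section 4 defines this relaxation precisely. With it, the obstacles become an uncapacitated flow, and we show that this flow can be rerouted so that it meets each separator only at checkpoints.

Finally, we show that Theorem 1 is unlikely to have a fixed-parameter counterpart. In particular, the treedepth in [4] cannot be replaced by pathwidth or treewidth unless FPT = W[1].

**Theorem 5.** *GMP1R is W[1]-hard parameterized by the pathwidth $p$. Unless the Exponential Time Hypothesis fails, it cannot be solved in time $f(p)\cdot n^{o(p/\log p)}$ for any computable $f$.*

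We use the original model of [12], in which objects move one at a time. The model of [5] permits simultaneous moves, and hence also the rotation of a fully occupied cycle. Theorem 5 holds in both models. The other results are for the original one.

**Further Related Work.** Reasoning about vacancies, letting the robot step aside at a branching vertex, and moving obstacles by minimum-cost flows all go back to [12]. That paper also gives an $O(\sqrt n)$-approximation for general graphs. GMP1R is W[1]-hard parameterized by the number of moves [4].

When every object has a destination, feasibility is decidable in polynomial time [10]. Optimization is then NP-hard already on trees [7], and fixed-parameter tractable in the number of objects on solid grids [6] and on discretized simple polygons [3]. Molter and Zehavi [11] study a variant with movable obstacles in which the robots must reach a connected formation.

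## 2 Terminology and Problem Definition

Graphs are simple, undirected and connected. The length of a walk $W$ is denoted by $|W|$. A *fork* is a vertex of degree at least 3. We write $[m]=\{1,\dots,m\}$, and refer to [2] for parameterized complexity.

**Treewidth.** A *tree decomposition* of $G=(V,E)$ is a tree together with a *bag* $\beta(x)\subseteq V$ for each node $x$. Every edge of $G$ lies in some bag, and the nodes whose bags contain a given vertex form a nonempty subtree. The *width* is the largest bag size minus one. The *treewidth* is the minimum width, and the *pathwidth* is the minimum width when the tree is a path. For a graph of treewidth $w$, a rooted binary decomposition with $O(n)$ nodes and width at most $2w+1$ can be computed in time $2^{O(w)}n$ [9].

**Problem Definition.** A vacant vertex is a *hole*. A *configuration* $(r,X)$ consists of the position $r$ of the robot and the set $X\subseteq V\setminus\{r\}$ of holes. All other vertices hold obstacles. A *move* exchanges a hole with the robot or an obstacle on an adjacent vertex. A *plan* is a sequence of moves, and its *cost* is their number. Every plan can be reversed.

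> **GMP1R**
>
> *Input:* A graph $G$, a configuration $(s,X)$ and a vertex $t\neq s$.
>
> *Task:* Find a cheapest plan that brings the robot to $t$, or report that there is none.

A *solution* is a plan that ends when the robot first reaches $t$. We denote the robot's walk by $r_0=s,r_1,\dots,r_T=t$. Each index $i$ with $r_i=v$ is a *visit* to $v$. *Phase* $i$ consists of the obstacle moves made between the $i$-th and the $(i+1)$-st robot move.

For a multiset $M$ of vertices, $M+v$ and $M-v$ denote adding and removing one copy of $v$. For multisets $M,M'$ of equal size, let $\mu(M,M')$ be the minimum total distance of a bijection between them. Define $\mu_v(M,M')$ in the same way with distances in $G-v$; it may be infinite.

Both functions satisfy the triangle inequality, and $\mu\le\mu_v$. By the triangle inequality for distances, some optimal bijection fixes all common elements. Hence adding the same element to both arguments changes neither function. We will use the following standard facts.

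**Lemma 6.** *Let $(v,X)$ and $(v,X')$ be configurations with $|X|=|X'|$.*

1. *If a walk $W$ in $G-v$ joins a hole $x\in X$ to an obstacle $y$, then $(v,X-x+y)$ can be reached from $(v,X)$ by at most $|W|$ obstacle moves. We call this a* shift. *Hence $(v,X')$ can be reached by at most $\mu_v(X,X')$ obstacle moves.*
2. *A plan from $(v,X)$ to $(v,X')$ contains at least $\mu(X,X')$ obstacle moves.*
3. *If a multiset $Z$ with $\mu_v(X,Z)<\infty$ contains distinct vertices $z,z'$, then some set $Y$ containing $z,z'$ satisfies $\mu_v(X,Y)+\mu_v(Y,Z)\le\mu_v(X,Z)$.*

*Proof.* (1) Assume that $W$ is a path, and move its first obstacle, on $y'$ say, to $x$. If $y'\ne y$, apply induction to the subpath from $y'$ to $y$, which refills $y'$. For the last statement, perform one shift for each non-fixed pair of an optimal bijection.

(2) Consider the set of vertices without an obstacle. A robot move does not change it, and an obstacle move displaces one of its elements along an edge. It changes from $X+v$ to $X'+v$.

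(3) Take an optimal bijection that fixes common elements. For each of $z,z'$ that is not in $X$, replace its partner in $X$ by it. ∎

## 3 A Constant Bound on the Number of Visits

This section proves Theorem 3, and we begin with the intuition. Returning to a vertex $v$ is useful only if it lets obstacles pass through $v$. If $v$ is a fork with two adjacent holes, then a few steps aside let any number of obstacles pass, so further returns are wasted. The difficulty is that holes may be scarce, and fetching one may be expensive. We show that the moves of an optimal solution already pay for fetching them.

**Definition 7 (Haven).** A multiset of vertices is a *haven at* a fork $v$ if it contains two distinct neighbors of $v$.

**Lemma 8.** *Let $(v,X)$ and $(v,X')$ be configurations such that $X$ and $X'$ are havens at $v$ of equal size. Then some plan leads from one to the other at cost at most $\mu(X,X')+38$.*

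*Proof.* Suppose that the neighbors $a,b$ of $v$ are holes and the neighbor $c$ holds an obstacle. The robot can step to $a$, let that obstacle go through $v$ to $b$, and step back. This *pivot* takes 4 moves and replaces the hole $b$ by the hole $c$, which is at distance at most 2 from $b$.

Fix three neighbors $z_1,z_2,z_3$ of $v$. With at most two pivots at each end, we may assume that $z_1,z_2\in X\cap X'$. This costs 16 moves and increases $\mu(X,X')$ by at most 8.

Take an optimal bijection that fixes $X\cap X'$, and a shortest path for each remaining pair. We perform one shift along each path. Shifts along paths that avoid $v$ are done with the robot on $v$. A shortest path through $v$ contains exactly two neighbors of $v$, so it avoids some $z_i$.

For $i=1,2,3$ in turn, the robot steps to $z_i$, all outstanding shifts that avoid $z_i$ are performed, and the robot steps back. The vertices $z_1,z_2$ are holes when needed. If $z_3$ is not, we first pivot the hole $z_1$ to $z_3$, and undo this afterwards. The pivot does not affect the endpoints of the shifts in this last group. The total overhead is at most $16+8+6+8=38$. ∎

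For the rest of the section, fix an optimal solution with the fewest robot moves. A *$v$-segment* is a contiguous part of it that leads from a configuration $(v,X)$ to a configuration $(v,X')$. If a $v$-segment of cost $\kappa$ contains a robot move, then

$$\mu_v(X,X')>\kappa, \tag{$*$}$$

since otherwise Lemma 6(1) would replace it by a plan that is no more expensive and keeps the robot still.

**Definition 9 (Opening and Closing).** A $v$-segment of cost $\kappa$ from $(v,X)$ to $(v,X')$ *opens* if some haven $Z$ at $v$ satisfies $\mu_v(X,Z)+\mu(Z,X')\le\kappa$. It *closes* if some haven $Z$ at $v$ satisfies $\mu(X,Z)+\mu_v(Z,X')\le\kappa$.

By Lemma 6(3), we may take $Z$ to be a set. Reversing time exchanges opening and closing, and preserves $(*)$.

**Lemma 10.** *The robot makes at most 38 moves between the end of an opening $v$-segment and the start of a later closing $v$-segment.*

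*Proof.* Let the segments lead from $X_1$ to $X_1'$ and from $X_2$ to $X_2'$. Let $\kappa_1,\kappa_2$ be their costs and $Z_1,Z_2$ their havens. By Lemmas 6(1) and 8, we can go from $(v,X_1)$ to $(v,X_2')$ at cost at most

$$\mu_v(X_1,Z_1)+\mu(Z_1,Z_2)+38+\mu_v(Z_2,X_2')\le\kappa_1+\mu(X_1',X_2)+\kappa_2+38.$$

If the robot makes $\rho$ moves between the segments, then by Lemma 6(2) our solution spends at least $\kappa_1+\mu(X_1',X_2)+\rho+\kappa_2$. Optimality gives $\rho\le38$. ∎

The next two lemmas provide opening and closing segments.

**Lemma 11.** *Suppose that $r_{i-1}=r_{i+1}=u$. Then $u$ is a fork, and the $u$-segment formed by these two robot moves and phase $i$ both opens and closes.*

*Proof.* Let $v=r_i$, and let the segment lead from $(u,X)$ to $(u,X')$ at cost $\kappa$. Phase $i$ turns $X-v+u$ into $X'-v+u$ inside $G-v$. Hence $\mu_v(X-v,X'-v)\le\kappa-2$.

By $(*)$, one of the shortest paths realizing this value passes through $u$. Write it as $x,\dots,c,u,c',\dots,x'$. The neighbors $c,c',v$ of $u$ are distinct, so $u$ is a fork. The haven $X-x+c$ shows that the segment opens, and $X'-x'+c'$ shows that it closes. ∎

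**Lemma 12.** *Suppose that the robot arrives at a fork $v$ from $a$, next leaves $v$ to $d$, and next returns to $v$ from $a'$. If $a,d,a'$ are not all equal, then the $v$-segment between the two arrivals opens.*

*Proof.* Let $X$, $X_1$ and $X'$ be the holes just after the first arrival, just before the departure, and just after the return. Then $a\in X$, $d\in X_1$ and $a'\in X'$. Write the cost as $\kappa=\kappa_0+\kappa_1+\rho$. Here $\kappa_0$ and $\kappa_1$ count the obstacle moves before and after the departure, and $\rho$ counts the robot moves.

Follow the holes individually until the departure. The one that ends on $d$ starts on some $u\in X$ and traces a walk $W_0$ in $G-v$. Using Lemma 6(2) for the second inequality, we have

$$\mu(X-u,X_1-d)\le\kappa_0-|W_0| \quad\text{and}\quad \mu(X_1,X')\le\kappa_1 .$$

**Case I:** $a\notin\{u,d\}$. Then $Z=X-u+d$ is a haven. It satisfies $\mu_v(X,Z)\le|W_0|$ and $\mu(Z,X')\le\kappa_0-|W_0|+\kappa_1$, so the segment opens.

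**Case II:** $a\in\{u,d\}$. Append to $W_0$ the robot's walk from $d$ to $a'$, which has length $\rho-2$. The result is a walk $W$ from $u$ to $a'$ in $G-v$. It contains $a$, $d$ and $a'$, and hence two distinct neighbors of $v$. Since $d$ and $a'$ are at distance at most 2,

$$\mu(X-u,X'-a')\le\kappa_0-|W_0|+\kappa_1+2=\kappa-|W|.$$

So $W$, together with shortest paths realizing the left side, transports $X$ to $X'$ with total length at most $\kappa$. By $(*)$, one of these paths passes through $v$. Let it start at $x$ and enter $v$ from $c$. Choose a neighbor $z\ne c$ of $v$ on $W$.

The multiset $Z=X-u-x+z+c$ is a haven. Cutting $W$ at $z$ and the path at $c$ shows that $\mu_v(X,Z)+\mu(Z,X')\le\kappa$. ∎

**Theorem 3 (restated).** *Every solvable instance of GMP1R has an optimal solution in which the robot visits each vertex at most 133 times.*

*Proof.* First let $v$ be a fork with $m\ge47$ visits. At its $j$-th visit the robot arrives from $a_j$ and leaves to $d_j$, whenever these are defined.

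Suppose that $a_j=d_j=a_{j+1}$ for all $j\in\{2,\dots,23\}$. Then the robot performs $u,v,u$ twenty-two times for one vertex $u$. By Lemma 11, the first of these $u$-segments opens and the last one closes. At least 40 robot moves lie between them, contradicting Lemma 10.

Thus Lemma 12 gives an opening $v$-segment that ends no later than the arrival of visit 24. By time reversal, a closing $v$-segment starts no earlier than the departure of visit $m-23$. At least $2(m-47)$ robot moves lie between them, so $m\le66$ by Lemma 10.

Now let $v$ have degree at most 2, and consider the closed walk between two consecutive visits to $v$. If it contains no fork, then it never reverses, by Lemma 11. In that case $G$ is a cycle and the walk goes all the way around it. This is impossible, since the solution stops on reaching $t$.

So the walk contains a fork. Its first fork is one of the at most two forks adjacent to the maximal path of non-forks containing $v$. These have at most 132 visits in total, so $v$ has at most 133. ∎

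## 4 Letting Holes Share a Vertex

In a *relaxed configuration* $(r,M)$, the holes form a multiset $M$ on $V\setminus\{r\}$. There are two kinds of *relaxed moves*:

- a hole goes along an edge of $G-r$, regardless of how many holes are at the other end;
- the robot goes to a neighbor carrying exactly one hole, and that hole goes to $r$.

Every ordinary move is a relaxed move. Let $\mathrm{val}(r,M)$ be the minimum number of relaxed moves that bring the robot to $t$. Theorem 4 states that, for an ordinary configuration, $\mathrm{val}$ equals the ordinary optimum.

The idea is to view a surplus hole as an obstacle traveling backward in time. We straighten out the trajectories of such obstacles. If the robot is in the way, it steps aside to a vertex on the detour of the surplus hole, and the detour saved pays for the step.

**Definition 13 (Diagram).** Let $(s,X)$ be an ordinary configuration and $r_0=s,\dots,r_T=t$ a walk. A *diagram* is a directed multigraph on $V\times\{0,\dots,T\}$, whose *layer* $i$ is $V\times\{i\}$. It has *horizontal* arcs $(p,i)\to(q,i)$, where $i<T$ and $pq$ is an edge of $G-r_i$. It also has *vertical* arcs between $(v,i-1)$ and $(v,i)$. We require the following.

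1. Between $(v,i-1)$ and $(v,i)$ there is either a single upward arc or some number of downward arcs. There is no arc if $v\in\{r_{i-1},r_i\}$.
2. For $i<T$, the out-degree minus the in-degree of $(v,i)$ is 1 if $i=0$ and $v$ holds an obstacle, and is 0 otherwise.

The *cost* of the diagram is $T$ plus the number of horizontal arcs.

A relaxed plan yields a diagram of the same cost. Each hole move of phase $i$, reversed, gives a horizontal arc in layer $i$. For $v\notin\{r_{i-1},r_i\}$, an upward arc means that $v$ has no hole during robot move $i$, and $j\ge0$ downward arcs mean that it has $j+1$ holes.

Conversely, a diagram determines the holes at the start and end of each phase. Decomposing each layer into paths then gives a relaxed plan of no greater cost. So $\mathrm{val}(s,X)$ is the minimum cost of a diagram. Note that deleting arcs preserves Condition 1.

**Lemma 14.** *Let $(s,X)$ be an ordinary configuration with $s\ne t$ and $\mathrm{val}(s,X)<\infty$. Then some optimal relaxed plan starts with an ordinary move.*

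*Proof.* Suppose not. The following two facts then hold for every optimal diagram.

**(A)** Layer 0 has a horizontal arc. Otherwise the plan starts with an ordinary robot move.

**(B)** No horizontal arc of layer 0 goes from an obstacle to a hole. Otherwise we could make this ordinary move first, and the remaining arcs would form a diagram for the resulting configuration.

Choose an optimal diagram with the fewest horizontal arcs in layer 0, and let $a=r_1$. By optimality, layer 0 has no directed cycle. By Conditions 1 and 2, every nontrivial maximal directed path in layer 0 ends at a hole. So by (B), all horizontal arcs of layer 0 join two holes.

Decompose the arcs into directed cycles and paths, with no inner node of a path in layer $T$. One path starts at $(u,0)$ for each obstacle $u$, all other paths start in layer $T$, and all paths end in layer $T$. The cycles and the paths that start in layer $T$ have no horizontal arcs, since we could delete them.

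Call a path *returning* if it has a horizontal arc in layer 0. By (A), there is at least one. A returning path $P$ starts at an obstacle $u_P$, leaves layer 0 at once, and later comes back. Its last stretch in layer 0 is entered by a downward arc at some hole $y_P$, and is left by an upward arc at some hole $x_P$.

By Condition 1, the vertices $x_P$ are distinct for distinct paths, and $x_P$, $y_P$, $a$ are pairwise distinct. Let $\omega_P$ be the walk in $G$ that $P$ traces from $u_P$ to the end of this stretch.

The last stretch contains $a$. Otherwise we could delete the two vertical arcs and lift the stretch to layer 1, contrary to the choice of the diagram. Let $c_P$ be the predecessor of $a$ on the stretch. It is a hole, and in particular $c_P\ne s$.

We also have

$$\mathrm{dist}_{G-s}(u_P,x_P)>|\omega_P|. \tag{C}$$

Indeed, otherwise we could replace the part of $P$ that traces $\omega_P$ by a shortest $u_P$–$x_P$ path in layer 0. The result would be an optimal diagram violating (B).

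By (C), the walk $\omega_P$ contains $s$, necessarily before the last stretch. Define the shortcut $\omega^*_P$ as follows. It follows $\omega_P$ until it first meets $s$, takes the edge $sa$, and then follows the last stretch from $a$ to $x_P$. The part that it skips leads from $s$ through $c_P$ to $a$. Hence $|\omega_P^*|\le|\omega_P|-1$, and $|\omega_P^*|\le|\omega_P|-2$ if $c_P$ is not adjacent to $s$.

Fix one returning path $P_0$, and let $c=c_{P_0}$. We claim that every $\omega^*_P$ avoids $c$. If $c$ occurred before $s$, then going from $c$ directly to $a$ would contradict (C). If $c$ occurred after $a$, then layer 0 would contain a directed cycle through the arc from $c$ to $a$.

Now consider the following ordinary plan.

1. The robot walks to $c$, directly if $c$ is adjacent to $s$ and through $a$ otherwise.
2. For each returning path $P$, we perform the shift between $x_P$ and $u_P$ along $\omega_P^*$.
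3. The robot steps from $c$ to $a$.

The saving on $\omega_{P_0}$ pays for the additional robot moves, so this plan costs at most $1+\sum_P|\omega_P|$. It ends with the robot on $a$ and the obstacles $u_P$ replaced by obstacles on the vertices $x_P$.

Delete from the diagram the parts tracing the walks $\omega_P$. What remains is a diagram for the robot on $s$ and this new set of obstacles, and it has no horizontal arc in layer 0. Its first move, from $s$ to $a$, leads to the configuration that our plan has reached. Its remaining cost is $\mathrm{val}(s,X)-1-\sum_P|\omega_P|$.

Concatenating the two gives an optimal relaxed plan that starts with an ordinary move, a contradiction. ∎

*Proof of Theorem 4.* Clearly $\mathrm{val}$ is at most the ordinary optimum. The reverse inequality follows from Lemma 14 by induction on $\mathrm{val}$. ∎

## 5 An XP Algorithm Parameterized by Treewidth

We first show that, for a fixed walk of the robot, the holes can be routed in a network that follows the tree decomposition. We then optimize over the walk and the flow simultaneously.

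Fix a rooted binary tree decomposition of width $O(w)$ with $O(n)$ nodes. As in [5], we add $s$ and $t$ to every bag.

### 5.1 Checkpoints and Hubs

Let $R=(r_0,\dots,r_T)$ be a walk from $s$ to $t$. The network $N(R)$ has nodes $(v,i)$ for $0\le i\le T$ and $v\ne r_i$. All its arcs are uncapacitated:

- *moving arcs* $(p,i)\to(q,i)$ of cost 1, for $pq\in E(G-r_i)$;
- *waiting arcs* $(v,i)\to(v,i+1)$ of cost 0, for $v\notin\{r_i,r_{i+1}\}$.

There is a unit supply at $(h,0)$ for each initial hole $h$. For each $i<T$, there is a unit demand at $(r_{i+1},i)$ and a unit supply at $(r_i,i+1)$. Nodes with $i=T$ may absorb any amount.

Integral feasible flows describe the trajectories of the holes in relaxed plans. Thus the cheapest relaxed plan with robot walk $R$ costs $T$ plus the minimum cost of a flow in $N(R)$.

**Definition 15 (Checkpoints and Hubs).** The *checkpoints* and the *hubs* of a node $x$ of the decomposition are, respectively,

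$$K_x=\{i\in\{0,\dots,T\} : r_j\in\beta(x)\text{ for some }j\text{ with }|i-j|\le1\},$$

$$H_x=\{(v,i): v\in\beta(x),\ i\in K_x,\ v\neq r_i\}.$$

The *arcs of $x$* join hubs in $H_x$ and are of two kinds:

- $(p,i)\to(q,i)$ of cost $\mathrm{dist}_{G-r_i}(p,q)$, whenever this is finite;
- $(p,i)\to(p,i')$ of cost 0, whenever $i<i'$ and $p\notin\{r_i,\dots,r_{i'}\}$.

The network $N^*(R)$ consists of the hubs and arcs of all nodes. Supplies, demands and absorption are as in $N(R)$.

The times $0$ and $T$ are checkpoints of every node, so all supplies and demands sit on hubs.

**Observation 16.** *The nodes $x$ for which $H_x$ contains a given hub form a subtree. If $R$ visits each vertex at most 133 times, then $|H_x|=O(w^2)$.*

*Proof.* The nodes with $i\in K_x$ form the union of the subtrees of $r_{i-1}$, $r_i$ and $r_{i+1}$, as far as these vertices exist. This union is connected because consecutive vertices of $R$ are adjacent. Its intersection with the subtree of $v$ is again a subtree. For the second statement, $|K_x|\le3\cdot133\,|\beta(x)|$. ∎

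**Lemma 17.** *Let $(p,i_0)$ and $(q,i)$ be hubs with $i_0\le i$ and $p\notin\{r_{i_0},\dots,r_i\}$. Let $\pi$ be a $p$–$q$ path in $G-r_i$. Then $N^*(R)$ has a path from $(p,i_0)$ to $(q,i)$ of cost at most $|\pi|$.*

*Proof.* Let $(p,i_0)\in H_x$ and $(q,i)\in H_y$. We use induction on the distance between $x$ and $y$. If $x=y$, then one arc of each kind suffices.

Otherwise, let $y'$ be the neighbor of $y$ toward $x$, and let $S=\beta(y)\cap\beta(y')$. Call a vertex *near* if it occurs in a bag on the side of the tree edge $y'y$ that contains $x$, and *far* otherwise. A near vertex belongs to $S$ if it lies in $\beta(y)$ or has a far neighbor. Therefore $\pi$ has a first vertex $p'$ in $S$, and its initial part $\pi'$ from $p$ to $p'$ consists of near vertices.

It suffices to find a time $i'\in K_y\cap K_{y'}$ with $i_0\le i'\le i$ such that $r_{i'}\notin\pi'$ and $p'\notin\{r_{i'},\dots,r_i\}$. Then induction takes us from $(p,i_0)$ to $(p',i')\in H_{y'}\cap H_y$ at cost at most $|\pi'|$. The case $x=y$ takes us on to $(q,i)$ at cost at most $|\pi|-|\pi'|$.

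If $i\in K_{y'}$, take $i'=i$. Otherwise, let $i'$ be the last checkpoint of $y'$ before $i$. None of $r_{i'},\dots,r_{i+1}$ lies in $\beta(y')$, and one of them lies in $\beta(y)$ because $i\in K_y$. Hence all of them are far, and so they avoid $\pi'$.

Since $i'\in K_{y'}$, the vertex $r_{i'-1}$ exists and lies in $\beta(y')$. It has a far neighbor, so it lies in $S$, which gives $i'\in K_y$. Finally, $i_0\in K_x$ means that some $r_j$ with $|j-i_0|\le1$ is near. As $j\le i+1$, we must have $j\le i'-1$, and thus $i_0\le i'$. ∎

**Lemma 18.** *The networks $N(R)$ and $N^*(R)$ have the same minimum flow cost.*

*Proof.* Each arc of $N^*(R)$ can be replaced by a path of the same cost in $N(R)$. For the other direction, decompose an optimal integral flow in $N(R)$ into paths, each leading from a supply to a demand or to time $T$.

Suppose that a path uses a moving arc $(p,i)\to(q,i)$ with $p\ne r_{i+1}$ and then a waiting arc. It can instead wait at $p$ and move at time $i+1$, at the same cost. Apply this exhaustively, and discard all moving arcs at time $T$.

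Now every maximal run of moving arcs, at a time $i$, ends on $r_{i+1}$ or on a neighbor of $r_{i+1}$. Some bag contains both this endpoint and $r_{i+1}$, so the run ends at a hub. Each path also starts and ends at a hub.

Hence each path splits into pieces that start at a hub, wait, and then move to a hub within a single phase. Either part of a piece may be empty. Lemma 17 replaces each piece by a path in $N^*(R)$ of no greater cost. ∎

### 5.2 The Dynamic Program

**Theorem 1 (restated).** *GMP1R can be solved in time $n^{O(w^2)}$ on graphs of treewidth $w$, for any number of obstacles.*

*Proof.* Consider the walks $R$ from $s$ to $t$ that visit each vertex at most 133 times. By Theorems 3 and 4 and Lemma 18, the optimum is the minimum, over these walks, of $T$ plus the minimum flow cost in $N^*(R)$. We try all $T\le133n$.

**Encoding the walk.** An *itinerary* of a vertex $v$ is a set of at most 133 triples $(i,p,q)$ with distinct times $i\in\{0,\dots,T\}$. Such a triple says that $r_{i-1}=p$, $r_i=v$ and $r_{i+1}=q$. Here $p$ and $q$ are neighbors of $v$, except that $p$ is absent if $i=0$ and $q$ is absent if $i=T$. Time 0 must occur in the itinerary of $s$ and in no other. Time $T$ may occur only in the itinerary of $t$.

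The itineraries of adjacent vertices $u,v$ are *compatible* if that of $v$ contains a triple $(i,\cdot,u)$ exactly when that of $u$ contains a triple $(i+1,v,\cdot)$, and likewise with $u$ and $v$ exchanged.

A family of itineraries that is compatible on all edges describes exactly one walk. Indeed, following successors from time 0 gives a walk to $t$, and following predecessors from any triple leads back to time 0.

The itineraries of the vertices in $\beta(x)$ determine $K_x$ and the vertices $r_i$ for $i\in K_x$. They therefore determine $H_x$, the supplies and demands on $H_x$, and the arcs of $x$ with their costs.

**States.** A *state* of a node $x$ consists of:

- itineraries for the vertices of $\beta(x)$ that are compatible on all edges inside the bag and never assign two vertices to one time;
- a function $f_x:H_x\to\{-(n+T),\dots,n+T\}$.

The value $f_x(h)$ stands for the net outflow of the hub $h$ along the arcs of $x$ and its descendants. Call a value *final* for $h$ if it equals the supply minus the demand of $h$. For hubs at time $T$, all smaller values are final too. By Observation 16, each node has $n^{O(w^2)}$ states.

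**Transitions.** A state of $x$ is *consistent* with a state of a child $y$ if their itineraries agree on common vertices and $f_y(h)$ is final for each $h\in H_y\setminus H_x$.

Given consistent states for $x$ and its children, the *local cost* at $x$ is the minimum cost of a flow on the arcs of $x$ with net outflow

$$f_x(h)-\sum_{y\text{ child of }x}f_y(h)$$

at each $h\in H_x$. Here $f_y(h)=0$ if $h\notin H_y$. The local cost is computable in polynomial time. At the root, we admit only states in which all values are final.

**Correctness.** A consistent assignment of states to all nodes defines a walk $R$, because every edge lies in a bag. By Observation 16, the local flows add up to a feasible flow in $N^*(R)$, whose cost is the sum of the local costs.

Conversely, for any walk $R$ under consideration whose network has a feasible flow, take an acyclic integral optimal flow in $N^*(R)$. At most the total supply, which is at most $n+T$, passes through any hub. So this flow defines a consistent assignment of states of no greater total cost.

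A cheapest consistent assignment is found bottom-up. For each state of a node, we store the least total local cost in its subtree, trying all pairs of states for its children. This takes time $n^{O(w^2)}$ and yields the optimum, or shows that there is no solution.

A finite optimum is $O(n^3)$, since there are $O(n)$ phases and each costs at most $n^2$ by Lemma 6(1). We can therefore construct an optimal solution by repeatedly testing which move decreases the optimum by one. ∎

## 6 A Lower Bound for Pathwidth

Our algorithm stores the number of holes that cross a separator. We now show that such numbers can encode a packing problem.

In Unary Bin Packing we are given positive integers $a_1,\dots,a_m,B$ in unary, and an integer $k\geq 2$. The question is whether the $a_j$ can be split into $k$ groups, each of sum at most $B$. Jansen, Kratsch, Marx and Schlotter [8] proved that this problem is W[1]-hard parameterized by $k$. They also proved that it has no algorithm running in time $f(k)\cdot|I|^{o(k/\log k)}$ unless the Exponential Time Hypothesis fails.

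**Theorem 5 (restated).** *GMP1R is W[1]-hard parameterized by the pathwidth $p$. Unless the Exponential Time Hypothesis fails, it cannot be solved in time $f(p)\cdot n^{o(p/\log p)}$ for any computable $f$.*

*Proof.* We may assume that $k\le m$. Set $A=\sum_j a_j$, $g=1000m$ and $\Lambda=16gA^2$. Create vertices $J_0=s,J_1,\dots,J_m=t$, and continue as follows.

1. For each $j\in[m]$ and $b\in[k]$, join $J_{j-1}$ to $J_j$ by a path, called *branch* $(j,b)$. It consists of an *entry arm* with $2\Lambda$ edges, a *gate* with $ga_j+1$ edges, and an *exit arm* with $2\Lambda$ edges.
2. Attach a leaf to each vertex that lies on a branch and is not an inner vertex of a gate.
3. For each $b\in[k]$, create a *depot* $D_b$ with $gB$ leaves. For each $j$, join $D_b$ to the first vertex of gate $(j,b)$ by a *supply arm* with $\Lambda$ edges.
4. Attach three additional leaves to $s$.

The holes are the leaves of the depots and the three additional leaves. The budget is $\ell=gA\Lambda+g\Lambda-1$.

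The construction has polynomial size. To bound its pathwidth, keep all depots in every bag. Keep $J_{j-1}$ and $J_j$ while sweeping the branches of item $j$ one after another. Three more vertices per bag suffice for a branch with its leaves and supply arm, so the pathwidth is at most $k+4$.

**From a packing to a plan.** Suppose that item $j$ is packed in bin $b_j$. Let $p_0=s,\dots,p_L=t$ be the path through the branches $(j,b_j)$. Let $p_{-2},p_{-1}$ be two of the additional leaves at $s$, and let $p_{L+1}$ be the leaf at $t$.

We maintain that whenever the robot arrives at a fork $p_i$, the vertices $p_{i-2},p_{i-1},p_{i+1}$ are holes. One pivot establishes this for $i=0$.

Let $p_{i'}$ be the next fork on the path. Using Lemma 8, move the hole $p_{i-2}$ to $p_{i+2}$, over a distance of at most 4. If gate $(j,b_j)$ starts at $p_i$, then in the same application also move $ga_j$ holes from depot $D_{b_j}$ to $p_{i+3},\dots,p_{i'+1}$. Each of these travels at most $\Lambda+gA+3$. The depot has enough holes because the packing is valid. The robot then walks to $p_{i'}$, which restores the invariant.

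There are $(4\Lambda+1)m$ such steps, so the total cost is at most

$$4+43(4\Lambda+1)m+gA(\Lambda+gA+4)<\frac{g\Lambda}{2}+gA\Lambda+\frac{g\Lambda}{2}.$$

This is within the budget.

**From a plan to a packing.** Consider a solution of cost at most $\ell$. The robot never reaches a depot. Otherwise it would traverse a supply arm, and each of the $\Lambda-1$ obstacles initially inside that arm would have to reach one of its ends. That takes at least $(\Lambda-1)^2/4>\ell$ moves.

Hence, for each $j$, there are a bin $b_j$ and a time interval during which the robot goes from the first to the last vertex of gate $(j,b_j)$ without leaving the gate. We show that $j\mapsto b_j$ is a valid packing.

Number the edges of the three arms at each gate, starting from the gate. Call a move along an arm *outward* if it leads away from the gate. We claim that, for every $j$ and every $d\in[\Lambda]$, at least $ga_j$ outward moves use the three edges numbered $d$ at gate $(j,b_j)$.

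Deleting these three edges cuts off a tree $Z$ that contains the gate and initially has no holes. Let $U\subseteq V(Z)$ be the part beyond the first edge of the gate. Suppose that $U$ has $h$ holes when the interval starts. Then at least $h$ outward moves have already left $Z$.

The $|U|-h$ obstacles in $U$ cannot pass the robot inside $Z$. At the end of the interval there is room for only $|U|-ga_j-1$ of them ahead of it. So at least $ga_j+1-h$ of them leave $Z$ during the interval, which proves the claim. Summing over $j$ and $d$, we have counted $gA\Lambda$ distinct outward moves, all on edges numbered at most $\Lambda$.

Suppose that some bin $b$ receives total size at least $B+1$. For $d\in[\Lambda]$, let $Y_d$ consist of $D_b$, its leaves, and the following parts of the arms at all gates $(j,b)$:

- the part of the supply arm beyond edge $d$;
- the parts of the entry and exit arms between edges $d$ and $\Lambda+d$, with their leaves.

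Initially $Y_d$ has $gB$ holes. By the claim, at least $g(B+1)$ moves enter $Y_d$, so at least $g$ moves leave it. Each move that leaves $Y_d$ is an inward move on an edge numbered $d$ or an outward move on an edge numbered $\Lambda+d$. These moves are distinct for different $d$, and none was counted before. The cost is therefore at least $gA\Lambda+g\Lambda>\ell$, a contradiction.

This direction uses only that a vertex holds at most one object and that objects cannot pass each other on an edge. It thus remains valid when simultaneous moves are allowed and the cost is the total distance traveled. ∎

## 7 Conclusion

We have shown that moving one robot optimally among arbitrarily many obstacles is in XP and W[1]-hard when parameterized by treewidth. This extends the tree algorithm of [12] to every minor-closed class on which a polynomial-time algorithm can exist, assuming P ≠ NP. Theorems 3 and 4 make no assumption on the graph and may be useful elsewhere. We made no attempt to optimize the constants.

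Three questions remain open.

1. Is the problem solvable in polynomial time for a fixed number of robots with destinations and arbitrarily many obstacles? We do not know the answer even on trees. The proofs of Theorems 3 and 4 both use that only one robot can block a path.
2. What is the right exponent? Our bounds leave a gap between $w/\log w$ and $w^2$.
3. Does Theorem 1 remain true when fully occupied cycles may rotate, as in the model of [5]?
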